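\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\X}{\mathbb{X}}
\newcommand{\cX}{\mathcal{X}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title{Nielsen equivalence in cocompact planar groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Every irreducible generating system of a closed hyperbolic or Euclidean cone orbifold group is standard or comes from an almost cover. This includes triangle groups, and answers a question of Dutra. We give a geometric criterion for the converse and for uniqueness of the cover, and an example in which uniqueness fails.
\end{abstract}

\section{Introduction}

Our aim is to describe the ways of generating the fundamental group of a closed two-dimensional orbifold. Throughout, $\X$ is the hyperbolic or Euclidean plane, $G$ is a discrete cocompact group of isometries of $\X$ without reflections, and $O=\X/G$. A \emph{marking} of length $n$ is an epimorphism $F_n\to G$, that is, a generating $n$-tuple. Markings that differ by an automorphism of $F_n$ are (Nielsen) \emph{equivalent}. Appending an entry $1$ is \emph{stabilization}, and a marking is \emph{reducible} if it is equivalent to a stabilization. Louder \cite{Lou} proved that when $O$ is a surface all markings of a given length are equivalent.

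Cone points give rise to other markings. An \emph{almost cover} is a branched cover $\eta\colon S\to O$ by a closed connected surface with a distinguished point $p$, such that in the pulled back metric the cone angle at every other point is $2\pi$ divided by an integer. We write $\theta$ for the angle at $p$. Removing a small disc about $p$ leaves an orbifold $P$ with
\[
A=\pi_1P=\langle c_1\rangle*\dots*\langle c_k\rangle*F(y_1,\dots,y_h),
\]
where $c_i$, of order $m_i$, is a loop around the $i$th cone point. We always require $\eta_*\colon A\to G$ to be onto. Each tuple
\begin{equation}\label{tuple}
(c_1^{\nu_1},\dots,c_k^{\nu_k},y_1,\dots,y_h),\qquad \gcd(\nu_i,m_i)=1,
\end{equation}
then \emph{induces} a marking of $G$. This marking is \emph{rigid} if no $\nu_i$ is $\pm1$ modulo $m_i$. It is \emph{standard} if $S=O$ and either $p$ is a cone point or $O$ has none. The almost cover is \emph{special} if $\theta<2\pi$ and $2\pi/\theta$ is not an integer. These notions come from \cite{D1,DW}.

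\begin{theorem}\label{main}
Every irreducible marking of $G$ is equivalent to a standard marking or to a rigid marking induced by a special almost cover.
\end{theorem}

A surface has no special almost covers, so this contains Louder's theorem. Dutra \cite{D1} proved it for sufficiently large orbifolds, which excludes the \emph{triangle orbifolds}, the spheres with three cone points. For triangle groups he treated generating pairs, and asked whether longer tuples also come from almost covers \cite[Question~1.2]{D2}. Theorem~\ref{main} answers this for all infinite triangle groups. The proofs in \cite{Lou,D1} cut $O$ along essential simple curves, which a triangle orbifold does not have. Ours is independent of them and is the same for all $O$. We take a shortest graph carrying the marking, and show that it is a spine of $P$.

For the converse, call $p$ and the cone points of $P$ the \emph{singular points} of $S$. For a singular point $a$ of angle $\theta_a<2\pi$ define $r_a$ by $\cosh r_a=1/\sin(\theta_a/2)$. We call $S$ \emph{wide} if every geodesic arc between singular points $a$ and $b$, possibly equal, has length at least $r_a+r_b$.

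\begin{theorem}\label{converse}
A rigid marking induced by a wide special almost cover is irreducible. Two such markings are equivalent if and only if there is an orbifold homeomorphism $P\to P'$ that commutes with the maps to $O$ up to homotopy and preserves the exponents $\nu_i$ up to sign.

A special almost cover that induces a rigid marking of length $n$ is wide in each of the following cases:
\begin{enumerate}
\item $O$ is not a triangle orbifold;
\item $\theta<\pi$ and $n\ge3$;
\item $p$ is the only singular point and $\pi<\theta\le2\pi-6\pi/m$, where $m$ is the order of $\eta(p)$.
\end{enumerate}
\end{theorem}

In case (1) irreducibility and uniqueness are due to Dutra and Weidmann \cite{DW}, who left triangle groups open. Louder's conclusion survives for reducible markings. Let $n_0$ be the length of a standard marking.

\begin{theorem}\label{stable}
Suppose $O$ is not a hyperbolic triangle orbifold. Any two reducible markings of the same length $N>n_0$ are equivalent. In particular, two markings of the same length $n\ge n_0$ become equivalent after one stabilization.
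\end{theorem}

One would like Theorem~\ref{converse} to hold with no hypothesis of width, so that rigid markings of special almost covers would classify the irreducible nonstandard markings of every $G$. This is false: Example~\ref{ex:swap} gives two different special almost covers of the $(2,5,5)$ orbifold that induce equivalent rigid markings. We do not determine all such coincidences, or whether covers that are not wide induce irreducible markings. We also do not decide when two standard markings are equivalent.

We close with some history and sources. Minimal markings were studied by Zieschang \cite{Z} for surfaces and by Peczynski, Rosenberger and Zieschang \cite{PRZ} for Fuchsian groups. Generating pairs are classified in \cite{FR}, and Lustig and Moriah \cite{LM} distinguish the standard markings of most Fuchsian groups. Shortest carrier graphs were introduced by White \cite{Wh} for hyperbolic three-manifolds, and tied to Nielsen equivalence by Souto \cite{Sou}. Our exchange move is a metric form of a move of Arzhantseva and Ol'shanskii \cite{AO}. The idea that a primitive element cannot follow the boundary of a surface for long is due to Minsky \cite{Min}. Nair \cite{Nair} has applied it to surfaces with one cone point.

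\section{Almost covers}

We use the following description of the minimal markings of $A$. See \cite{Lus} and \cite[\S3.1]{DW}.

\begin{theorem}[Grushko, Lustig]\label{GL}
Every generating tuple of $A$ of length $k+h=\operatorname{rank}A$ is equivalent to one of the form \eqref{tuple}, and its class determines the $\nu_i$ up to sign.
\end{theorem}

The folding proof of Grushko's theorem changes entries of finite order only by conjugation. So the $\pm\nu_i$ can be read off from any tuple in the class that contains a conjugate of a generator of each $\langle c_i\rangle$.

If $x$ and $x'$ generate the same cyclic group then
\begin{equation}\label{spare}
(x,1)\sim(x,x')\sim(x',1).
\end{equation}

\begin{lemma}\label{standard}
A marking induced by an almost cover of degree one is standard or is equivalent to a stabilized standard marking. All standard markings are equivalent after one stabilization.
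\end{lemma}

\begin{proof}
If $O$ has cone points and $p$ is not one of them, the image of $c_k$ is a word in the images of the other entries, so its entry can be replaced by $1$. For the second claim, use \eqref{spare} to make all exponents $1$. The resulting markings come from bases of one free group, the fundamental group of $O$ minus its cone points (or minus a point, if there are none).
\end{proof}

\begin{example}
Let $G=\langle a,b\mid a^j,b^j,(ab)^m\rangle$, with $j\ge5$ odd, $m>2j$ and $\gcd(j,m)=1$. The kernel of the map $\langle a\mid a^j\rangle*\langle b\mid b^j\rangle\to\mathbb Z/j$ sending $a$ and $b$ to $1$ is free of rank $j-1$. It is the group of a surface with a single boundary curve $(ab)^j$. Its image in $G$ contains $ab$ and is therefore all of $G$. This is a special almost cover with $\theta=2\pi j/m<\pi$. By Theorem~\ref{converse} the two-generator group $G$ has an irreducible marking of length $j-1$.
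\end{example}

\begin{example}\label{ex:swap}
Let $G=\langle a,b\mid a^5,b^5,(ab)^2\rangle$ act on the tiling by regular pentagons with angles $2\pi/5$. Here $a$ and $b$ are the positive rotations through $2\pi/5$ about a vertex $V$ and about the centre $C$ of a pentagon at $V$. Put
\[
x=bab^{-1},\qquad y=aba^{-1},\qquad z=a^{-1}xa,\qquad z'=a^{-2}ba^2 .
\]
Attach to that pentagon the triangle with apex $aC$ over the side nearest $aC$. The resulting hexagon has angle $2\pi/5$ at the fixed points of $y$, $x$ and $x^{-1}zx$. Folding it at these three corners gives a sphere with three cone points of order five and a point of angle $8\pi/5$ over $V$. The same construction on the dual pentagon centred at $V$, with apex $bV$, is folded by $x$, $y$ and $z'$, and its point of angle $8\pi/5$ lies over $C$.

From $(ab)^2=1$ we get $xy=a^{-1}b^2a^{-2}$, and then
\[
zxy=a,\qquad z^2xy=z'^{-2}.
\]
The first identity shows that $x,y,z$ generate $G$. The second shows that the rigid markings $(x^2,y^2,z^2)$ and $(x^2,y^2,z'^2)$ are equivalent. The boundary curves of the two covers map to rotations about different cone points of $O$.
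\end{example}

\section{Carrier graphs}

A \emph{carrier graph} is a finite connected graph $X$ with an epimorphism $\rho\colon\pi_1X\to G$ and a $\rho$-equivariant map $\varphi\colon\widetilde X\to\X$ that sends each edge to a geodesic segment or a point. It represents an equivalence class of markings, and every class is represented. Its \emph{length} is the sum of the lengths of its edges, and the \emph{label} of a loop is its image under $\rho$. Since $G$ is discrete and cocompact, the carrier graphs of bounded rank and length without vertices of valence one or two fall, up to the action of $G$, into finitely many compact families with constant graph and labels. Hence the minima taken below exist.

A \emph{peg} is a loop edge of length zero. Its label fixes a point, so is trivial or a rotation. A rotation of order $m\ge 2$ is \emph{soft} if its angle is $\pm2\pi/m$, and \emph{rigid} otherwise. We apply these words, and the word order, to pegs as well. A rigid rotation has order at least five.

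Suppose a path $\alpha$ in $X$ crosses a segment $J$ of an edge exactly once. Join the ends of $\alpha$ by a new edge, mapped to the geodesic between the ends of $\varphi(\widetilde\alpha)$, and delete the interior of $J$. We call this an \emph{exchange}. Attaching a disc along $\alpha$ and the new edge gives a complex that collapses onto both graphs, so they represent the same class.

\begin{definition}
A carrier graph $X$ is \emph{tight} if
\begin{itemize}
\item[(T1)] every edge of length zero is a peg with nontrivial label, and no two pegs share a vertex, and
\item[(T2)] no equivalent carrier graph containing the same pegs is shorter.
\end{itemize}
\end{definition}

\begin{lemma}\label{angles}
In a tight carrier graph a vertex with a peg meets exactly one other half-edge. Any other vertex has valence three and angles $2\pi/3$, or valence two and angle $\pi$.
\end{lemma}

\begin{proof}
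A vertex of valence one can be pruned. If two half-edges make an angle less than $2\pi/3$, replacing their initial segments by a small tripod shortens $X$. Sliding a half-edge around a peg of order $m$ rotates it by any multiple of $2\pi/m$, so two half-edges at a peg could be brought within $\pi/2$ of each other. There is at least one because $G$ is not cyclic.
\end{proof}

Let $X$ be tight, and let $\overline X$ be $X$ without its pegs. Thickening $\overline X$ in the charts given by $\varphi$ gives a compact orbifold $Q$, with a cone point of order $m$ at each peg of order $m$. It maps to $O$ by a local isometry that is locally an orbifold covering. The group $\pi_1Q$ is the quotient of $\pi_1X$ obtained by giving each peg its order.

Each component of $\partial Q$ determines a closed \emph{boundary path} in $X$. At a peg of order $m$ this path runs around the peg as often as is needed to turn through $2\pi/m$, which we take to be once if the peg is soft. Together the boundary paths cross each edge of $\overline X$ twice. By Lemma~\ref{angles}, a boundary path of length $L$ and label $w$ develops to a polygonal curve
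\[
\gamma\colon\mathbb R\to\X,\qquad \gamma(t+L)=w\gamma(t).
\]
For a suitable orientation of $\X$ all its corners lie on its left, with angles $2\pi/3$ or $2\pi/m$, and $w$ preserves orientation. If $Q$ has more than one boundary component then, by connectedness, every boundary path crosses some edge of $\overline X$ exactly once.

\begin{definition}
A tight carrier graph is \emph{taut} if also
\begin{itemize}
\item[(T3)] whenever the label of a boundary path based at a peg of order $m$ fixes the base point, it is trivial or rotates through an angle in $[2\pi/m,\,2\pi-2\pi/m]$.
\end{itemize}
\end{definition}

\section{Convex curves}

The next lemma is where dimension two is used.

\begin{lemma}\label{convex}
Let $\gamma\colon\mathbb R\to\X$ be a polygonal curve turning left at every corner, with $\gamma(t+L)=w\gamma(t)$ for an orientation-preserving $w\in G$. Suppose $\gamma$ is injective on every interval $[a,a+L)$, and on every $[a,a+L]$ if $w\ne1$.
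\begin{itemize}
\item If $w=1$ then $\gamma$ bounds a convex polygon on its left.
\item If $w$ is a translation then $\gamma$ is a properly embedded line bounding a convex region on its left.
\item If $w$ is a rotation about $p$ then $\gamma$ misses $p$, and the polar angle about $p$ increases strictly along $\gamma$, by some $\theta<2\pi$ in each period.
\end{itemize}
\end{lemma}

\begin{proof}
The first case is clear. In the second let $\xi$ be the orthogonal projection to an axis of $w$. In the third, injectivity on $[a,a+L]$ shows that $\gamma$ misses $p$, and we let $\xi$ be the polar angle on the universal cover of $\X\setminus p$. In both cases the level sets of $\xi$ are geodesic, and $\xi$ changes by some $\Delta\ne0$ in each period. We picture the level sets as vertical lines.

Suppose $\xi$ is not monotone along $\gamma$. After a small equivariant perturbation no edge is vertical. Divide $\gamma$ into maximal arcs on which $\xi$ is monotone. Let $\gamma_1$ be one whose range $I$ is shortest, and let $\gamma_0$ and $\gamma_2$ be the arcs before and after it. All three contain graphs over $I$. Turning the picture over by a half turn if necessary, $\xi$ decreases along $\gamma_1$.

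Two consecutive arcs make up at most a period, so they meet only at their common end. As $\gamma$ turns left at both ends of $\gamma_1$, it follows that $\gamma_1$ lies above both $\gamma_0$ and $\gamma_2$. Thus $\gamma_0$ is above $\gamma_2$ at the right end of $I$ and below it at the left end, and they cross over some $\xi_0\in I$.

If a period consists of more than two arcs, this contradicts injectivity. Otherwise $\gamma_2=w\gamma_0$, and $\Delta>0$ by the choice of $\gamma_1$. The crossing point on $\gamma_2$ is then the image under $w$ of the point of $\gamma_0$ over $\xi_0-\Delta$, which comes before the crossing point on $\gamma_0$. Again the two parameters differ by less than $L$, a contradiction.

So $\xi$ is monotone, and strictly so, since the left turns at the ends of a vertical edge would reverse it. This proves the second case. In the third, $\gamma$ runs anticlockwise, as one sees at a point farthest from $p$. Write $\gamma$ as a polar graph $r(\xi)$ of period $\theta=\Delta$. We have $\theta\ne2\pi$ because $w\ne1$. The function $r(\xi+2\pi)-r(\xi)$ has mean zero and so vanishes somewhere. If $\theta>2\pi$ this contradicts injectivity.
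\end{proof}

\section{Proof of Theorem~\ref{main}}

The argument has three steps.
\begin{enumerate}
\item[\ref{ss:fill}] A boundary curve of a taut graph cannot cross itself within a period, since an exchange would shorten the graph. Lemma~\ref{convex} then fills in each boundary component.
\item[\ref{ss:short}] If a boundary path crosses some edge only once, its label is a generator. Replacing that generator by a smaller rotation shortens the graph.
\item[\ref{ss:opt}] For a suitably chosen graph, the filled surface is an almost cover.
\end{enumerate}

\subsection{Filling the boundary}\label{ss:fill}

\begin{lemma}\label{fill}
Let $X$ be taut. Each boundary component of $Q$, with label $w$, can be filled so that the metric and the map to $O$ extend: by a convex polygon if $w=1$, by a complete funnel if $w$ is a translation, and by a cone of angle $\theta<2\pi$ if $w$ is a rotation. In the last case $\gamma$ is a polar graph $r(\xi)>0$ of period $\theta$ about the centre of $w$.
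\end{lemma}

\begin{proof}
Suppose first that $\gamma(a)=\gamma(b)$ with $0<b-a\le L$. Let $\alpha$ be the corresponding path in $X$, omitting any turns around pegs at its two ends. It crosses each segment of $\overline X$ at most twice. It crosses no segment exactly once, for then an exchange would replace that segment by an edge of length zero. So $\alpha$ is a cycle modulo two, and is closed. Let $z$ be its base point and $u$ its label, which fixes $\gamma(a)$.

If $z$ carries a peg then $b-a=L$, since the boundary passes $z$ only once. If not, we claim that $u=1$. Let $J$ be a short terminal segment of $\alpha$. The rest of $\alpha$ crosses $J$ exactly once, and the exchange along it replaces $J$ by a segment of the same length. The new graph is therefore tight. Its directions at $z$ are the old ones, except that the direction of $J$ has been moved by $u^{\pm1}$. By Lemma~\ref{angles} that direction is determined by the others. So $u$ fixes a point and a direction, and $u=1$.

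Now move each corner of $\gamma$ a distance $\epsilon$ to the left along its bisector, and join the new corners by geodesics. For small $\epsilon$ the resulting curve $\gamma_\epsilon$ turns left, and we may take it to be the developed boundary of $Q$. We claim that it satisfies the hypotheses of Lemma~\ref{convex}.

If not, then as $\epsilon\to0$ we get self-intersections whose parameters converge to $a$ and $b$, with $\gamma(a)=\gamma(b)$ and $0<b-a\le L$. Take $z$ as above. If $z$ has no peg then $u=1$, so the two lifts of a neighbourhood of $z$ in $Q$ develop in the same way. The two points of $\gamma_\epsilon$ are then the same point of $\partial Q$. They are exactly a period apart and $w=1$, which is allowed. If $z$ has a peg of order $m$, the two strands lie inside a corner of angle $2\pi/m$ and inside its image under $w$. By (T3) these are disjoint unless $w=1$, and then the points are again exactly a period apart. This proves the claim.

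The fillings are now supplied by Lemma~\ref{convex}. Suppose $w$ is a rotation about $p$. If $\gamma$ passed through $p$, it would do so at a peg, by the first part of the proof. Near that peg $\gamma_\epsilon$ would have $p$ on its right, contrary to Lemma~\ref{convex}. So $\gamma$ misses $p$. Letting $\epsilon\to0$, the polar angle is monotone along $\gamma$, and strictly so because $\gamma$ turns left.
\end{proof}

Call the filled surface $S$. A cone is \emph{honest} if $\theta=2\pi/m$, where $m$ is the order of $w$. If all cones are honest then $S$ is a complete orbifold and $S\to O$ is an orbifold covering. It is onto on fundamental groups, so $S=O$. In particular there are then no funnels.

\subsection{Shortening at a cone}\label{ss:short}

Suppose a boundary path crosses $e$ exactly once, where $e$ is an edge of $\overline X$ or a soft peg. The path and a basis of $\pi_1(X\setminus e)$ then form a basis of $\pi_1X$. So its label $w$ is an entry of a marking represented by $X$.

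\begin{lemma}\label{shorten}
In this situation let $X$ be taut, and let $w$ be a rotation of order $m$ whose cone is not honest. Let $w_0$ be the rotation through $2\pi/m$ that generates $\langle w\rangle$. The marking obtained by replacing $w$ with $w_0$ has a carrier graph that is shorter than $X$ and contains all pegs of $X$ other than $e$.
\end{lemma}

\begin{proof}
Put $\delta=2\pi/m$, so that $\theta=j\delta$ with $j\ge2$. Choose the polar angle so that $\xi=0$ at the midpoint of $e$, or at $e$ if it is a peg. The values of $r(\xi+\delta)-r(\xi)$ at $\xi=0,\delta,\dots,(j-1)\delta$ sum to zero. So this function vanishes at some $\xi\in[0,\theta-\delta]$.

Cut $X$ at the midpoint of $e$, or delete $e$ if it is a peg. The part $\alpha$ of the boundary path between $\xi$ and $\xi+\delta$ survives, and its developed ends differ by $w_0$. Join the ends of $\alpha$ by an edge of length zero, so as to form a loop with label $w_0$. This graph represents the new marking and is no longer than $X$.

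At most one end of $\alpha$ lies at the cut. So either the new graph has a vertex of valence one, or $e$ was a peg and its vertex has been glued to another point of $X$. In the latter case the conclusion of Lemma~\ref{angles} fails there. Either way the graph can be shortened.
\end{proof}

\subsection{Optimal graphs are spines}\label{ss:opt}

For a marking $f$, let $\cX(f)$ be the set of carrier graphs that represent $f$ after zero or more stabilizations. For Theorem~\ref{stable} we need two subsets. Let $\cX_{\rm rig}(f)$ consist of the graphs with a rigid peg. If $G$ contains no rigid rotation, let $\cX_\lambda(f)$ consist of the graphs of length at most $\lambda$.

A member of one of these sets is \emph{optimal} if, in order of priority, it has least rank, the most rigid pegs, least length, and the largest sum of orders of pegs. We collapse any edge of length zero that is not a loop. The modifications made below never leave the set in question.

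\begin{lemma}\label{opttaut}
An optimal graph $X$ is taut.
\end{lemma}

\begin{proof}
Deleting a peg with trivial label lowers the rank. Two pegs at one vertex generate a cyclic group. By the Euclidean algorithm and \eqref{spare} they can be replaced by one peg, labelled by any generator of that group. We can choose it rigid if either peg was, and again the rank drops. This gives (T1), and (T2) is immediate.

Suppose (T3) fails at a peg with label $x$ of order $m$. Write $w=uc$, where $c\in\langle x\rangle$ is the turn through $2\pi/m$ and $u$ is the label of a loop that avoids the peg. The cyclic group $C=\langle x,u\rangle$ contains $w$, so it is larger than $\langle x\rangle$. Nielsen moves change $x$ to any element of $x\langle u\rangle$ without changing lengths. With $d=[C:\langle u\rangle]$ and $\phi$ Euler's function, this coset contains $\phi(|C|)/\phi(d)$ generators of $C$. Using one of them contradicts optimality, provided we can choose it rigid when $x$ is.

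So let $x$ be rigid. If $d\le2$ the coset contains every generator of $C$, and $\phi(|C|)\ge\phi(m)>2$. If $d>2$ it contains at most one soft generator. Since $m\ge5$ and $w$ turns through less than $2\pi/m$, the order $|u|$ is at least three. Hence the coset contains $\phi(|C|)/\phi(d)\ge\phi(|u|)\ge2$ generators. In both cases one of them is rigid.
\end{proof}

\begin{proposition}\label{optimal}
An optimal graph represents a marking induced by an almost cover of degree one, or a rigid marking induced by a special almost cover.
\end{proposition}

\begin{proof}
Fill $Q$ by Lemma~\ref{fill}. Consider a boundary path whose label $w$ has finite order and which crosses some $e$ exactly once, as in \S\ref{ss:short}.
\begin{itemize}
\item If $w=1$, deleting $e$ lowers the rank.
\item If $w$ is rigid, replace $e$ by a path to the centre of $w$ ending in a peg labelled $w$. This increases the number of rigid pegs.
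\item If $w$ is soft and its cone is not honest then $w_0=w^{-1}$. Lemma~\ref{shorten} gives a shorter equivalent graph with the same rigid pegs.
\end{itemize}
So this boundary component is filled by an honest cone.

If $Q$ has several boundary components, or $X$ has a soft peg, then every boundary path crosses some $e$ exactly once. Hence $S=O$, and $X$ is a spine of $O$ minus some of its cone points. Let $p$ be one of them. The marking factors through the fundamental group of the orbifold $O\setminus p$, which has the same rank as $\pi_1X$, and Theorem~\ref{GL} applies.

Otherwise $Q$ has one boundary component and all pegs are rigid. Either $S=O$, or the filling is a cone that is not honest. In the latter case $S$ is a special almost cover with $P=Q$, and the pegs give the entries $c_i^{\nu_i}$ of a rigid marking.
\end{proof}

If $f$ is irreducible then every graph in $\cX(f)$ represents $f$ itself. Theorem~\ref{main} follows from Proposition~\ref{optimal} and Lemma~\ref{standard}.\qed

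\section{Proof of Theorem~\ref{converse}}

Fix a special almost cover $S$ and a rigid marking $F\to A\to G$ of length $n\geq 2$. Every $m_i$ is at least five and different from six. If $O$ were Euclidean, $p$ would be the only singular point, and Gauss--Bonnet would give $\theta\in2\pi\mathbb Z$. So $O$ is hyperbolic. Finite subgroups of $A$ inject into $G$. Let $w\in A$ represent $\partial P$. The main step is the following.

\begin{proposition}\label{primitive}
If $S$ is wide, a primitive element of $F$ whose image in $G$ has finite order has image of finite order in $A$.
\end{proposition}

We prove two lemmas first, one combinatorial and one geometric.

\subsection{Unfolding curled elements}

A \emph{spine} of $P$ is a graph, with the cone points among its vertices, whose complement is a collar of $\partial P$. It lifts to a planar tree $T$ on which $A$ acts. A \emph{turn} is a pair of edges at a vertex, and a \emph{corner} is a turn between consecutive edges. The axis $R$ of $w$ takes each orbit of corners once per period.

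An element $x\in A$ of infinite order is \emph{curled} if some conjugate has an axis $\ell$ that equals $R$ or whose ends are linked with those of $w\ell$. This does not depend on the spine. Linked lines in a tree meet, so $\ell$ follows $R$ for at least one period. This has two consequences.
\begin{itemize}
\item[$(*)$] A curled element misses at most one orbit of corners.
\item[$(**)$] Suppose $\ell$ follows $R$ for exactly one period, as it must if a corner is missed. Then $\ell$ and $w\ell$ pass through a common vertex of $R$, each using one edge of the corner of $R$ there. Their turns at this vertex do not lie in disjoint intervals of the cyclic order.
\end{itemize}

An embedded arc from $p$ to a cone point gives a splitting $A=\langle c_i\rangle*B$, where $B$ is carried by the complement of the arc. Call $x$ \emph{anchored} if for some such arc it is conjugate to
\[
c_i^{\pm\nu_i}b_1\cdots c_i^{\pm\nu_i}b_s,\qquad s\ge1,\quad b_1,\dots,b_s\in B\setminus\{1\}.
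\]

\begin{lemma}\label{unfold}
Let $A_0$ be $F$ or $A$, acting cocompactly on a tree $T_0$ with finite vertex groups and trivial edge groups. Let $T_0\to T$ be an equivariant simplicial map such that every vertex has two edges with distinct images. Suppose it is injective on the axis of $x\in A_0$, and that the image of $x$ in $A$ is curled but not anchored. Then $T_0$ is the tree of a spine of $P$.
\end{lemma}

\begin{proof}
Subdivide so that $T/A$ has no loop edges. By \cite{St,BF,Dun} the map factors as $T_0\to T_1\to\dots\to T$. Each step folds two adjacent edges $e_1,e_2$ in different orbits to an edge $e$, identifies their far ends $v_1,v_2$ to a vertex $v$, and replaces the stabilizer of $v$ by its image $C$ in $A$. No step lowers the rank of the group, since $A_0$ and $A$ have the same rank. So each step is of one of two types.
\begin{itemize}
\item[(I)] The $v_i$ lie in different orbits and $v_2$, say, has trivial stabilizer. The group is unchanged.
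\item[(II)] The $v_i$ lie in one orbit and have trivial stabilizers. Then $C$ is generated by an element $g$ carrying one to the other.
\end{itemize}
Vertex groups never grow after they are created, and the elements $g$ of the steps of type (II) belong to a tuple equivalent to the marking. By Theorem~\ref{GL}, each $g$ is conjugate to some $c_i^{\pm\nu_i}$.

The axis of $x$ embeds in every $T_j$, so its turns in $T_j$ come from turns in $T_{j-1}$. We assume that $T_j$ is the tree of a spine, and show that $T_{j-1}$ is too. Whenever $x$ misses a corner at $v$, it misses exactly one orbit of corners, by $(*)$. These corners cut the circle of edges at $v$ into fundamental intervals for $C$, and we write $\Lambda_0$ for the interval containing $e$.

\emph{Type (I).} Let $E$ be the nonempty set of edges at $v$, other than $e$, that come from $v_2$. Any turn of $x$ containing an edge of $E$ lies in $E\cup\{e\}$. So each end of a maximal interval of $E$ is adjacent to $e$ or to a missed corner. Both ends cannot be adjacent to $e$, since $v_1$ has an edge other than $e_1$. Both cannot be at missed corners, since $E$ contains no translate of $e$. Hence $E$ consists of one or two components of $\Lambda_0\setminus\{e\}$.

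If it consists of two, then $E\cup\{e\}=\Lambda_0$ and $C\ne1$. The turns in $(**)$ then lie in two different translates of $\Lambda_0$, which is impossible. So $E$ is an interval running from $e$ to a missed corner. Slitting $e$ lengthwise from that corner gives a new spine of $P$, and its tree is $T_{j-1}$.

\emph{Type (II).} Every turn of $x$ at $v$ lies in a translate of $\Lambda=E\cup\{e,ge\}$, where $E$ is a set of representatives for the $C$-orbits of edges at $v$ other than $Ce$. Let $c$ generate $C$, with $ce$ the next translate of $e$ in the cyclic order. Each edge outside $Ce$ lies in exactly one translate of $\Lambda$. So if $x$ took every corner between $e$ and $ce$, a single translate of $\Lambda$ would contain both. This would give $g=c^{\pm1}$, contrary to rigidity.

Hence a corner is missed. By the same reasoning each component of $\Lambda_0\setminus\{e\}$ lies in a translate of $\Lambda$ that contains $e$, that is, in $\Lambda$ or $g^{-1}\Lambda$. So $\Lambda\subset\Lambda_0\cup g\Lambda_0$. Form a new spine by pulling the cone point off $v$ into the missed corner, at the end of a new edge. By $(*)$, $x$ crosses this edge. Each time it does so, it turns by $g^{\pm1}$ at the cone point. Thus $x$ is anchored, and type (II) does not occur.
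\end{proof}

\subsection{Developing broken geodesics}

\begin{lemma}\label{develop}
Let $S$ be wide and let $x\in A$ have infinite order. If $x$ is not curled, or is anchored, then its image in $G$ has infinite order.
\end{lemma}

\begin{proof}
We find a broken geodesic in $\mathbb H^2$, shifted along itself by the image of $x$, with the following properties. Its corners come from singular points of $S$. The angle $\psi\le\pi$ at a corner coming from $a$ satisfies $\sin(\psi/2)\ge\sin(\theta_a/2)$. Its segments come from geodesic paths between singular points, so have length at least $r_a+r_b$.

This suffices. If there are no corners the claim is clear. Otherwise, the angle of parallelism at distance $r_a$ is at most $\psi/2$. So the perpendiculars to the two segments at a corner, at distance $r_a$ from it, are disjoint. All these perpendiculars bound nested half-planes, and the image of $x$ maps one of them properly into itself.

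Suppose $x$ is not curled. The completion $\widehat S$ of the universal orbifold cover of $S\setminus p$ is CAT$(-1)$, and $x$ has an axis in it. The axis is smooth except at points over $p$, where it makes angles at least $\pi$. Geodesics that leave a point in different directions never meet again. So if one of these angles exceeded $\theta$, the axis would cross its translate by the corresponding conjugate of $w$, with linked ends, and $x$ would be curled. The angles therefore lie in $[\pi,\theta]$, and the developed axis is as required.

Suppose $x$ is anchored by an arc $\sigma$ from $p$ to a cone point $q$, with generator $c$, order $m$ and exponent $\nu$. We may take $2\le\nu<m/2$. Now let $\widehat S$ be the completion of the universal orbifold cover of $S\setminus\{p,q\}$, and read the expression for $x$ in its deck group $\mathbb Z*B$. Let $\tilde q$ be the point fixed by $c$. Concatenating translates of the geodesics $[\tilde q,b_i\tilde q]$ gives an $x$-invariant path.

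At a point $z$ over $p$ or $q$, the lifts of $\sigma$ cut $\widehat S$ into sectors. Consider the geodesics from $z$ to the other such points in one closed sector. Their directions lie between the directions to the far ends of the two bounding lifts, again because geodesics that separate do not meet again. So they lie in an interval whose length is the cone angle of $S$ below $z$.

The ends of $[\tilde q,b_i\tilde q]$ lie on the frontier of a single component of the complement of the lifts of $\sigma$. So at any such $z$ in its interior the angle is at most the cone angle. As $2\pi/m<\pi$, the point $z$ lies over $p$, and the angle is in $[\pi,\theta]$. Where two of the geodesics are joined, their sectors differ by $c^{\pm\nu}$. The angle there is between $2\pi(\nu-1)/m$ and $2\pi(\nu+1)/m$, so it develops to an angle $\psi\ge2\pi/m$. The developed path is as required.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{primitive}]
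Let $x$ be primitive, with image of infinite order in $A$ and of finite order in $G$. By Lemma~\ref{develop} its image in $A$ is curled and not anchored. Let $T_0$ be the universal cover of a rose with $x$ as a petal. Send a base vertex to a point with trivial stabilizer on the axis of $x$ in $T$, send edges to geodesics, and subdivide. No petal is collapsed, since $A$ has rank $n$. By Lemma~\ref{unfold}, $T_0$ is the tree of a spine. But $x$ misses another petal, contrary to $(*)$.
\end{proof}

\subsection{Recovering the cover}

Let $S$ be wide. By Proposition~\ref{primitive}, a primitive element that dies in $G$ has finite order in $A$, and so dies in $A$. This is impossible because $A$ has rank $n$. So the marking is irreducible.

Suppose an equivalent marking is rigid and induced by a wide special almost cover $S'$, and identify the two free groups. The kernel of $F\to A'$ is normally generated by powers of primitive elements, each power being the order of that element in $G$. By Proposition~\ref{primitive} these powers die in $A$. By symmetry $A=A'$. The boundary element $w'$ of $P'$ has infinite order in $A$ and finite order in $G$. By Lemma~\ref{develop} it is curled and not anchored.

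Represent the identity of $A$ by a map from $P'$ to a spine of $P$ that is reduced on $\partial P'$, and pull back the midpoints of the edges. After removing inessential closed curves we get arcs that cut $P'$ into pieces with finite fundamental group. These pieces are discs with at most one cone point. The dual graph is thus a spine of $P'$, and its tree $T_0$ maps to $T$ injectively on the axis of $w'$. By Lemma~\ref{unfold}, $T_0$ is also the tree of a spine of $P$.

In $T_0$ both $w$ and $w'$ cross each orbit of edges twice per period, and an axis $\ell$ of a conjugate of $w'$ follows $R$ for a full period. Up to conjugacy and inversion, $w'$ can therefore differ from $w$ only in one turn, at a cone point. Let $\Lambda_0$ be a fundamental interval there, cut off by the corresponding corners of $P$. Let $c$ carry $\Lambda_0$ to the next interval for $P$. The element that does so for $P'$ also maps to a rotation through $\pm2\pi/m_i$, so it is $c^{\pm1}$. If it were $c^{-1}$, the turns in $(**)$ would lie in $c^{-1}\Lambda_0\cup\Lambda_0$ and $c\Lambda_0\cup c^2\Lambda_0$, which are disjoint since $m_i\ge5$.

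So $P$ and $P'$ are thickenings of the same spine with the same corners. This gives a homeomorphism inducing $A=A'$. The statement about exponents, and the converse implication, follow from Theorem~\ref{GL}.

\subsection{Checking width}

\emph{Case (1).} A singular point $a$ of $S$ lies over a cone point of some order $m\ge3$, and $\sin(\theta_a/2)\ge\sin(\pi/m)$. So it is enough to consider distinct points of $\mathbb H^2$ with stabilizers of orders $m,m'\ge3$, and to show that their distance is at least $r+r'$, where $\cosh r=1/\sin(\pi/m)$ and $\cosh r'=1/\sin(\pi/m')$.

If not, they span the base of a triangle with base angles $\pi/m$ and $\pi/m'$. The double of this triangle maps to $O^+$, the quotient of $\mathbb H^2$ by the orientation-preserving subgroup of $G$. The map is a branched cover of some degree $D$, and a local isometry away from the three vertices. So $O^+$ is a sphere, say with $l$ cone points. By Riemann--Hurwitz these have at least $(l-2)D+2$ preimages. All but three preimages have local degree at least two, so there are at most $(lD+3)/2$. Hence $l=3$. As $l$ is odd, $O=O^+$ is a triangle orbifold.

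\emph{Case (2).} We may assume that $O$ is a triangle orbifold, so $S$ is orientable. Dryden and Parlier \cite[Theorem~3]{DP} prove that on a closed orientable hyperbolic cone surface with all angles less than $\pi$, other than a sphere with three cone points, the open discs of radius $r_a$ about the singular points are embedded and pairwise disjoint. This applies because $n\ge3$.

\emph{Case (3).} Again let $O$ be the double of a triangle. Let its angles be $\mu=\pi/m$, $\alpha$ and $\beta$, and let $t$ be the altitude from the first vertex. Distinct points in the $G$-orbit of that vertex are at least $2t$ apart, and
\[
\cosh^2t\,\sin^2\mu=\cos^2\alpha+\cos^2\beta+2\cos\alpha\cos\beta\cos\mu\ge\tfrac14 .
\]
The hypothesis gives $m\ge7$ and $\sin(\theta/2)\ge\sin3\mu\ge2\sin\mu$. So $t\ge r_p$. This completes the proof of Theorem~\ref{converse}.\qed

\section{Proof of Theorem~\ref{stable}}

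Let $f$ be reducible of length $N>n_0$. By Lemma~\ref{standard} it suffices to show that $f$ is equivalent to a standard marking stabilized some number of times. Suppose it is not. By Proposition~\ref{optimal}, every optimal graph below then represents a rigid marking of a special almost cover. Such a marking is irreducible by Theorem~\ref{converse}.

Suppose first that $G$ has no rigid rotation. Let $\lambda$ be the least length of a graph in $\cX(f)$, and let $X$ be optimal in $\cX_\lambda(f)$. It has no pegs, and its rank is less than $N$ because $f$ is reducible. As in the proof of Lemma~\ref{shorten}, its boundary curve contains two points that differ by $w_0$. Joining them by an edge of length zero is a stabilization, since $X$ already generates $G$. The new graph lies in $\cX(f)$, has length $\lambda$, and violates the conclusion of Lemma~\ref{angles}. It can therefore be shortened, a contradiction.

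Now suppose $G$ has a rigid rotation. Let $n<N$ be the least rank in $\cX(f)$, and let $f_1$ be the stabilization of a marking represented by a graph of that rank. The set $\cX_{\rm rig}(f_1)$ is not empty, because the new entry can be changed to any element of $G$. An optimal member has rank less than $n+1$, because $f_1$ is reducible. So $\cX(f)$ contains a graph of rank $n$ with a peg.

Consider all graphs of rank $n$ in $\cX(f)$ for which some primitive element has a label of finite order. Choose a shortest one $X$, and among those maximize the sum of the orders of the pegs. Since $n<N$, we may use \eqref{spare} to make every peg soft. The proof of Lemma~\ref{opttaut}, with no need now to preserve rigidity, shows that $X$ is taut.

Let a boundary path with label $w$ of finite order cross an edge or a peg exactly once. Then $w\ne1$, since $n$ is least. Its cone is honest. Otherwise \eqref{spare} would let us replace $w$ by $w_0$, and Lemma~\ref{shorten} would give a shorter graph in our collection.

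As in Proposition~\ref{optimal}, either $S=O$, which we have excluded, or $X$ has no pegs and $S$ is a special almost cover. In the latter case $S$ is wide and $A$ is free of rank $n$. By Proposition~\ref{primitive} no primitive element has a label of finite order, contrary to the choice of $X$.\qed

\end{document}
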